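# Globally Optimal Reinforcement Learning on Arbitrary Networks: A Dichotomy for Local Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which local interactions allow a network of agents to learn a near-optimal decentralized policy on every graph, when the interactions may be strong and the system need not mix. For networked Markov decision processes in which agents can alter their own condition at a finite cost, the dividing line is submodularity. With submodular interactions, $\kappa$-hop policies come within $O(1/\kappa)$ of the centralized optimum on every graph of bounded average degree. This rate is optimal and holds uniformly in the discount factor, including for average cost. On graphs of bounded degree, an $\varepsilon$-optimal stationary local policy can be learned from $O(\varepsilon^{-2})$ steps of one trajectory, and the work per agent does not depend on the network size. On arbitrary graphs, planning takes polynomial time for each fixed $\varepsilon$. We obtain similar learning and planning guarantees for every binary contagion with monotone submodular infection probabilities. Conversely, every library of interactions outside these classes produces problems that are NP-hard to approximate and, under discounting, have no near-optimal local policy.

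## 1 Introduction

Epidemics, infrastructure and communication systems consist of many agents, each affected by a few others. Their joint state space is exponential in the number of agents $n$, so standard reinforcement learning (RL) does not apply at scale. Qu, Wierman and Li (2022) showed that locality can overcome this obstacle. Discounted $Q$-functions decay exponentially with graph distance, and an actor critic method with truncated $Q$-functions finds an approximate stationary point at a cost governed by neighborhood size.

Their aim was a near-optimal policy, and a stationary point can be far from one. They left global optimality open, together with dense graphs and average reward without a bound on the interaction strength. Later global guarantees rely on weak interactions, strong regularization or mean-field structure. Such conditions exclude basic examples, such as an epidemic above its threshold on a sparse random graph. Some condition is unavoidable, because the model contains maximum cut. This leads to our question: *for which kinds of local interaction is globally optimal RL scalable on every network?*

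**Contributions.** We answer this question for systems in which an agent can change its condition at a finite price, as in treatment or repair. The benchmark throughout is the optimal centralized policy.

1. With submodular interactions, $\kappa$-hop policies lose $O(1/\kappa)$ per agent and step, and this order is optimal (Theorem 4). Only the average degree enters. There is no assumption on mixing, interaction strength or graph growth.
2. A near-optimal stationary local policy is learned from a number of steps independent of $n$ and of the discount factor, with no exploration assumption (Theorem 5). Planning is polynomial in $n$ even on dense graphs. The theorem also covers every monotone submodular contagion. For discounted problems, Corollary 6 removes the requirement that states can be changed at a price.
3. These classes cannot be enlarged. Any other library of interaction terms, or of monotone infection rules, leads to NP-hardness and to a constant loss for local policies (Theorem 7).

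The method does not use decay of $Q$-functions. If all agents round fractional decisions with one shared random number, planning ahead becomes a convex problem. Each round of a first-order method for that problem moves information two hops, so its convergence rate bounds the loss from decentralization.

**Related Literature.** *Networked RL.* The framework of Qu, Wierman and Li was extended to average reward under bounded interaction strength by Qu et al. (2020), and to random graphs by Lin et al. (2021). Chakraborty et al. (2026) refine the conditions for locality. Alfano and Rebeschini (2021) prove global convergence under spatial decay assumptions on the dynamics and the policy. Zhang et al. (2023) bound the loss of $\kappa$-hop policies under weak interactions and entropy regularization. Zhang et al. (2026) exhibit suboptimal stationary points and obtain global convergence under strong regularization. Dense systems have been treated by mean-field methods (Mondal et al., 2022; Anand et al., 2026).

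*Submodularity and multistage optimization.* Preservation of submodularity under minimization is due to Topkis (1978), and threshold rounding to Lovász (1983). We use the smoothing of Nesterov (2005), which Stobbe and Krause (2010) applied to sums of submodular functions. Sampled scenario trees appear in Kearns et al. (2002) and Swamy and Shmoys (2012), and nested stochastic gradients in Lan and Zhou (2021). The closest technique is that of Cetin et al. (2025), who run gradient methods on the scenario tree of an online packing problem at a cost independent of the horizon. Our contagion class is the one for which Mossel and Roch (2010) proved submodularity of influence. Their problem is a one-shot choice of seeds, whereas ours is feedback control.

*Static dichotomies.* For static constraint problems with arbitrary unary costs, submodularity on a chain is the known boundary of tractability (Deineko et al., 2008; see also Kolmogorov and Živný, 2013). Yoshida (2011) relates local algorithms to linear relaxations. Our hardness gadgets follow this literature, and the locality lower bound is related to Hutchcroft et al. (2026). The new point is that the tractable side survives stochastic dynamics, unbounded horizons, decentralization and learning.

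## 2 Preliminaries

We write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum, $\|\cdot\|$ for the Euclidean norm, and TV for total variation distance. A function $f$ on a product of ordered sets is *submodular* if $f(a\vee b)+f(a\wedge b)\le f(a)+f(b)$ for all $a,b$.

### 2.1 Model

The agents are the $n$ vertices of an undirected graph. Let $N_i$ consist of $i$ and its neighbors, and let $N_i^\kappa$ be the ball of radius $\kappa$ around $i$. Let $\Delta$ be the maximum degree and $d=\frac1n\sum_i|N_i|$.

Agent $i$ has a state $s_i$ in a set $\mathcal S$ of size $S$ and an action $a_i\in\mathcal A=\{0,\dots,A-1\}$. At time $t$ it pays $c_i(s_i(t),a_{N_i}(t))\in[0,1]$, and then moves to

$$s_i(t+1)=g_i\big(a_{N_i}(t),w_i(t+1)\big).\tag{1}$$

The disturbances $w_i(t)$ are independent across agents and times, with finitely supported laws $\nu_i$. Every kernel $P_i(\cdot\mid a_{N_i})$ can be written in this form. The action is the agent's condition after it intervenes, and $c_i$ includes the price of the intervention. This is the model of Qu, Wierman and Li, with the state affecting the future through the chosen action.

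Put $c=\sum_ic_i$ and $\nu=\bigotimes_i\nu_i$. The cost of a policy $\zeta$ started at $s$ is

$$J_\gamma(\zeta,s)=\frac{1-\gamma}{n}\,\mathbb E\sum_{t\ge0}\gamma^tc(s(t),a(t))\quad(0<\gamma<1),\qquad J_1(\zeta,s)=\limsup_{m\to\infty}\frac1{nm}\,\mathbb E\sum_{t<m}c(s(t),a(t)).$$

Let $J^*_\gamma(s)$ be the infimum over all centralized, history-dependent policies, and set

$$\operatorname{gap}_\gamma(\zeta)=\max_s\,[J_\gamma(\zeta,s)-J_\gamma^*(s)].$$

A policy is *$\kappa$-hop* if $a_i(t)$ depends only on the current states and past states and actions in $N_i^\kappa$, and on a shared random seed. It is also *stationary* if $a_i(t)$ is a fixed function of $s_{N_i^\kappa}(t)$ and a fresh shared seed.

We consider two structural conditions. The first concerns the *interaction terms*

$$f_{i,w_i}(a_{N_i},a'_{N_i})=c_i\big(g_i(a_{N_i},w_i),a'_{N_i}\big),$$

which express a stage cost through two consecutive actions. The second concerns the transition probabilities directly.

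**Assumption 1** (Submodular interactions). Every $c_i(s_i,\cdot)$ and every $f_{i,w_i}$ is submodular.

**Assumption 2** (Submodular contagion). $\mathcal S=\mathcal A=\{0,1\}$. Each cost has the form $c_i(s_i,a_i)$, is submodular, and is nondecreasing in $s_i$. Each probability $p_i(a_{N_i})=P_i(1\mid a_{N_i})$ is nondecreasing and submodular.

### 2.2 Examples

**Epidemic Network.** Let $s_i$ indicate infection before treatment and $a_i$ infection after it. The cost is $\ell_ia_i+\ell'_i(s_i-a_i)^+$, with $\ell_i,\ell_i'\ge0$ and $\ell_i+\ell'_i\le1$. Let $w_i\subseteq N_i$ be a random set that contains $i$ unless $i$ recovers, together with the neighbors who make infectious contact. Then $s_i(t+1)=\max_{j\in w_i}a_j(t)$, with an empty maximum equal to $0$.

Both assumptions hold for all infection rates, including those at which the untreated epidemic is endemic. For Assumption 1, use (2) below. Assumption 2 also allows the infection probability to be any nondecreasing concave function of a nonnegatively weighted number of infected neighbors.

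The choice $a_i>s_i$ has no physical meaning, but it never helps. Value functions are nondecreasing here, so the stationary policies below can replace $a$ by $a\wedge s$ without weakening their guarantees.

**Maintenance Network.** Let $s_i\in\mathcal A$ be a damage level that is repaired at a linear price. Damage spreads by $g_i=\max_jh_j(a_j)$, for random nondecreasing maps $h_j:\mathcal A\to\mathcal A$. We have

$$\Big(\max_jh_j(a_j)-a'\Big)^+=\sum_{k\ge1}\Big[\max\Big(\max_j\mathbf 1\{h_j(a_j)\ge k\},\mathbf 1\{a'\ge k\}\Big)-\mathbf 1\{a'\ge k\}\Big].\tag{2}$$

A maximum of nondecreasing indicators of single variables is submodular, so Assumption 1 holds. One may add any costs of single actions, and any convex costs of differences $a_i-a_j$.

**Conflicts and Complex Contagion.** The collision cost $a_ia_j$ of wireless access is not submodular under either ordering of $\{0,1\}$. An infection rule that needs two infected neighbors violates Assumption 2. Both lie on the hard side of Theorem 7.

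### 2.3 Background

For a discount $\beta$ and a disturbance law $\rho$, define $V_0^\rho=0$ and

$$Q^\rho_{k}(s,a)=c(s,a)+\beta\,\mathbb E_{w\sim\rho}V^\rho_{k-1}(g(a,w)),\qquad V_k^\rho(s)=\min_aQ_k^\rho(s,a).$$

We omit $\rho$ when $\rho=\nu$, and write $Q,V$ for the limits as $k\to\infty$ when $\beta<1$. The state enters only through the first cost, so each of these value functions satisfies

$$|V(s)-V(s')|\le\#\{i:s_i\ne s_i'\}\le n.\tag{3}$$

The following form of the performance difference bound is proved in Appendix A.

**Lemma 1.** *Let $0<\beta<1$ and $\beta\le\gamma\le1$. Let $Q,V$ be the optimal $\beta$-discounted functions of a model with the true costs and with kernels $\tilde P_i$. Put $e=\frac1n\sum_i\max_a\mathrm{TV}(P_i(\cdot\mid a),\tilde P_i(\cdot\mid a))$. If a stationary policy satisfies $\mathbb E_{a\sim\zeta(s)}Q(s,a)\le V(s)+\eta n$ for every $s$, then*

$$\operatorname{gap}_\gamma(\zeta)\le\eta+(\gamma-\beta)+2e.$$

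A *fractional action* is a point of $X=\{x\in[0,1]^{A-1}:x_1\ge\dots\ge x_{A-1}\}$. For $U$ uniform on $(0,1]$, put $[x]_U=\#\{k:x_k\ge U\}$. A vector of fractional actions is rounded with a single $U$. The *Lovász extension* of $f:\mathcal A^m\to\mathbb R$ is $\hat f(x)=\mathbb E_Uf([x]_U)$.

**Lemma 2** (Lovász, 1983; Bach, 2019). *If $f$ is submodular, then $\hat f$ is convex on $X^m$.*

Suppose also that $f$ takes values in $[0,1]$. On each region where the coordinates of $x$ have a fixed order, $\hat f$ is affine with constant term $f(0)$, and its slopes are differences of two values of $f$. Convexity therefore gives

$$\hat f(x)=f(0)+\max_{y\in Y_f}\langle y,x\rangle,\tag{4}$$

where $Y_f\subseteq[-1,1]^{m(A-1)}$ is the convex hull of these slope vectors.

## 3 Algorithm Design and Results

### 3.1 Key Idea: Shared Rounding Makes Look-Ahead Convex and Local

Fix a state $s$, a horizon $H$, a discount $\beta\le1$ and a finitely supported law $\rho$. The *scenario tree* has a node $\omega$ for each sequence of $t<H$ disturbance vectors in the support of $\rho$. Its weight $\pi_\omega$ is $\beta^t$ times the probability of that sequence. A plan assigns a joint action $a^\omega$ to each node and costs

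$$\Phi_s(a)=\sum_ic_i(s_i,a^\varnothing_{N_i})+\sum_{\omega=(\omega',w)}\pi_\omega\sum_if_{i,w_i}(a^{\omega'}_{N_i},a^\omega_{N_i}).$$

By backward induction, minimizing over all actions except the root action gives $Q_H^\rho(s,a^\varnothing)$. Under Assumption 1, $\Phi_s$ is a sum of submodular terms. Rounding the whole tree with one $U$ reproduces $\hat\Phi_s$ in expectation and never uses future information.

Index the terms by $\tau=(i,\omega)$, with weights $\pi_\tau=\pi_\omega$ and polytopes $Y_\tau$ from (4). Index the variables by $v=(j,\omega)$, and put $D_v=\sum_{\tau\ni v}\pi_\tau$. Given $K\ge1$, set $\mu=1/(K+1)$, $q_1=1$ and $x^0=\tilde x^1=(\frac12,\dots,\frac12)$. For $k=1,\dots,K$, iterate

$$\begin{aligned}x_v^k&=\operatorname{Proj}_X\Big(\tilde x_v^k-\frac{\mu}{D_v}\sum_{\tau\ni v}\pi_\tau\big(\operatorname{Proj}_{Y_\tau}(\tilde x^k_\tau/\mu)\big)_v\Big),\\ q_{k+1}&=\tfrac12\Big(1+\sqrt{1+4q_k^2}\Big),\qquad\tilde x^{k+1}=x^k+\frac{q_k-1}{q_{k+1}}(x^k-x^{k-1}).\end{aligned}\tag{5}$$

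**Lemma 3.** *Under Assumption 1, the output $x=x^K$ has the following properties.*

*(a) $\displaystyle\mathbb E_U\Phi_s([x]_U)\le V_H^\rho(s)+\frac{2Adn}{K+1}\sum_{t<H}\beta^t.$*

*(b) The variable $x_j^\omega$ depends on $s$ and $\omega$ only through their coordinates in $N_j^{2K-1}$.*

The proof is in Appendix B. The error per agent and step in (a) does not depend on the horizon or on the size of the tree.

### 3.2 Algorithm Design

For $\varepsilon\in(0,\frac12]$, set

$$\begin{gathered}\beta=\min(\gamma,1-\varepsilon),\qquad T=\frac1{1-\beta}\le\frac1\varepsilon,\qquad H=\lceil T\log(T/\varepsilon)\rceil,\\ B=\Big\lceil\frac{T^2\log(2A)}{\varepsilon^2}\Big\rceil,\qquad K=\Big\lceil\frac{2AdT}{\varepsilon}\Big\rceil,\qquad M=\Big\lceil\frac{(\Delta+3)^2T^2}{\varepsilon^2}\Big\rceil.\end{gathered}$$

**Algorithm 1: Local Look-Ahead** (Assumption 1). Let $\rho$ be the empirical law of $B$ independent disturbance vectors. In state $s$:

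1. Run (5) on $\Phi_s$. Agent $j$ stores the variables $(j,\omega)$ and exchanges messages with its neighbors.
2. Draw a shared $U$ and play $a=[x^\varnothing]_U$.

Under Assumption 2, the individual scenarios need not be submodular. We instead replace each infection rule by a random *trigger*, a single agent whose status is copied. The law of the trigger is adapted to the current iterate.

**Algorithm 2: Nested Triggers** (Assumption 2). The routine $\mathrm{Support}(k,z)$ takes $z\in[0,1]^n$ and returns an approximate subgradient $u\in[0,1]^n$ of $\hat V_k$ at $z$. For $k=0$ it returns $0$. Otherwise it sets $x^1=0$ and repeats the following for $m=1,\dots,M$.

1. Agent $i$ lists $N_i$ in decreasing order of $x_j^m$, breaking ties by index, and draws a uniform threshold in $(0,1]$. Starting from $0$, it switches the listed agents to $1$ one at a time. Its trigger $I_i$ is the agent whose switch first brings $p_i$ to the threshold. Put $I_i=\top$ if $p_i(0)$ already reaches the threshold, and $I_i=\bot$ if it is never reached.
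2. Set $y^m_i=x^m_{I_i}$, with the convention that coordinates $\top$ and $\bot$ of any vector are $1$ and $0$.
3. Compute $u^m=\mathrm{Support}(k-1,y^m)$ and $v_j^m=\sum_{i:I_i=j}u_i^m$.
4. Agent $j$ obtains $x_j^{m+1}$ by a projected subgradient step of size $1/((\Delta+2)\sqrt M)$ on the function $x\mapsto\hat c_j(z_j,x)+\beta v_j^mx$ over $[0,1]$.

With $\bar v=\frac1M\sum_mv^m$, the routine returns

$$u_j=\varphi_j(1)-\varphi_j(0),\qquad\varphi_j(s_j)=\min_{b\in\{0,1\}}[c_j(s_j,b)+\beta\bar v_jb].$$

In state $s$, the policy runs $\mathrm{Support}(H,s)$, draws a shared uniform index $m$ and a shared $U$, and plays $[x^m]_U$.

**Estimation.** Suppose the costs are known, the dynamics are unknown and the disturbances are not observed. The agents play independent uniform actions for $T_0=\lceil4SA^{2\Delta+2}/\varepsilon^2\rceil$ steps. Each agent then chooses an admissible kernel $\tilde P_i$ closest to its empirical kernel in $\max_a\mathrm{TV}$.

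Under Assumption 1, the admissible kernels are the mixtures of maps $\mathcal A^{N_i}\to\mathcal S$ whose interaction term is submodular. Under Assumption 2, they are the nondecreasing submodular functions $p_i$. Each fit is a local linear program, and the algorithm is then run on the fitted model.

### 3.3 Approximation Bound

Our first theorem determines the loss from decentralization.

**Theorem 4.** *Under Assumption 1, for every graph, every $\gamma\in(0,1]$ and every $\kappa\ge2$, some $\kappa$-hop policy satisfies*

$$\operatorname{gap}_\gamma(\zeta)\le\frac{5Ad}{\kappa}.$$

*Conversely, for every $\kappa$ there are models on arbitrarily long paths, with $A=2$ and satisfying Assumption 1, in which every $\kappa$-hop policy has $\operatorname{gap}_\gamma\ge1/(8\kappa+12)$ for every $\gamma\in(0,1]$.*

The policy in Theorem 4 uses memory. The next theorem gives stationary policies that can be computed and learned.

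**Theorem 5.** *Let $\gamma\in(0,1]$ and $\varepsilon\in(0,\frac12]$.*

*(a) Under Assumption 1, Algorithm 1 is a stationary $2K$-hop policy with $\mathbb E\operatorname{gap}_\gamma\le5\varepsilon$.*

*(b) Under Assumption 2, Algorithm 2 is a stationary $4M^H$-hop policy with $\operatorname{gap}_\gamma\le3\varepsilon$.*

*(c) Under either assumption, running the corresponding algorithm after $T_0$ steps of estimation gives $\mathbb E\operatorname{gap}_\gamma\le7\varepsilon$.*

*For fixed $S,A,\Delta$, each agent performs $\exp(O(T\log^2(1/\varepsilon)))$ operations of constant size per decision. On arbitrary graphs, given oracles for $c_i,g_i$ or $p_i$, the guarantees in (a) and (b) can be achieved centrally in time polynomial in $n$ for each fixed $\varepsilon$ and $A$.*

The work per agent is quasi-polynomial in $1/\varepsilon$ for fixed $\gamma<1$, and is $\exp(\tilde O(1/\varepsilon))$ for average cost. By comparison, a truncated $Q$-table of accuracy $\varepsilon$ on an expander can have $\exp(\mathrm{poly}(1/\varepsilon))$ entries already for fixed $\gamma$. If disturbances are observed, part (a) is itself a learning guarantee: $B$ steps of data suffice on any graph.

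For discounted problems, the special form (1) can be dropped. The proof is in Appendix C.

**Corollary 6.** *Let $\mathcal S=\mathcal A$, let $s_i(t+1)=G_i(s_{N_i}(t),a_{N_i}(t),w_i(t+1))$, and let the costs be $C_i(s_{N_i},a_{N_i})\in[0,1]$. Suppose each $G_i(\cdot,w_i)$ is a maximum of nondecreasing functions of single coordinates. Suppose each $C_i$ is submodular and nondecreasing in $s$. Fix $\gamma<1$, $A$ and $\Delta$. Then $\mathrm{poly}(1/\varepsilon)$ disturbance samples yield a stationary $\mathrm{poly}(1/\varepsilon)$-hop policy with expected gap at most $\varepsilon$, using $\exp(O(\log^2(1/\varepsilon)))$ operations per agent and decision.*

This covers, for example, treatments that succeed only with some probability, and isolation that prevents transmission without curing.

We now state the converse, for two kinds of library. All numerical data are rational.

- Let $\Gamma$ be a finite set of functions on powers of $\mathcal A$. A model is *over $\Gamma$* if each $c_i(s_i,\cdot)$ and each $f_{i,w_i}$ is a nonnegative combination of members of $\Gamma$, applied to distinct variables, plus arbitrary functions of single variables.
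- Let $\mathcal P$ be a set of nondecreasing functions from Boolean cubes to $[0,1]$. A contagion model is *over $\mathcal P$* if its costs are as in Assumption 2, and each $p_i$ is a constant or a member of $\mathcal P$ applied to distinct agents in $N_i$.

**Theorem 7** (Dichotomy). *If some ordering of $\mathcal A$ makes every member of $\Gamma$ submodular, then all models over $\Gamma$ satisfy Assumption 1 in that ordering. If every member of $\mathcal P$ is submodular, then all models over $\mathcal P$ satisfy Assumption 2.*

*For any other $\Gamma$ or $\mathcal P$, and any $\gamma\in(0,1]$, there is $\varepsilon_0>0$ such that the following hold for models over that library with bounded $S$ and $\Delta$.*

*(a) Approximating $J^*_\gamma(s)$ within $\varepsilon_0$ is NP-hard. If $\gamma<1$, no randomized polynomial-time algorithm implements a policy with gap at most $\varepsilon_0$, unless $\mathrm{NP}=\mathrm{RP}$.*

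*(b) If $\gamma<1$, there are arbitrarily large models in which every $\kappa$-hop policy with $\kappa\le\frac15\log_2n$ has gap at least $\varepsilon_0$.*

Part (b) is unconditional, and it applies to policies that know the model exactly.

## 4 Proof of Main Results

We repeatedly use two standard facts. If a function of independent variables has bounded differences $\delta_1,\delta_2,\dots$, then its deviation from its mean is subgaussian with variance proxy $\frac14\sum_k\delta_k^2$. The expected maximum of $m$ centered subgaussian variables with proxy $\sigma^2$ is at most $\sigma\sqrt{2\log m}$.

### 4.1 Analysis of Locality: Proof of Theorem 4

**Step 1: the policy.** In this subsection take $\beta=\gamma$, $\rho=\nu$, $H=\kappa$ and $K=\lfloor\kappa/2\rfloor$. Divide time into windows of length $H$. At the start of a window in state $s$, let $x$ be the output of (5) for $\Phi_s$, and draw a fresh $U$. During the window, play $[x^\omega]_U$, where $\omega$ lists the disturbances since the window began.

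The disturbances need not be observed. Using the shared seed, sample $\tilde w_j(t)$ from $\nu_j$ conditioned on $g_j(a_{N_j}(t-1),\tilde w_j(t))=s_j(t)$. Given the past, $(\tilde w(t),s(t))$ has the same law as $(w(t),s(t))$, so $\tilde w$ can replace $w$. By Lemma 3(b), the policy is $2K$-hop. Since $K+1>\kappa/2$, Lemma 3(a) bounds the expected discounted cost of a window by

$$V_H(s)+\frac{4Adn}{\kappa}\sum_{t<H}\gamma^t.\tag{6}$$

**Step 2: comparison with the optimum.** Let $\gamma<1$. By (3), for all $s,s'$,

$$V(s)\ge V_H(s)+\gamma^H\min V\ge V_H(s)+\gamma^H(V(s')-n).$$

Take $s'$ to be the state at the start of the next window, insert this into (6), and sum over windows. The terms involving $V$ telescope, and we obtain

$$\operatorname{gap}_\gamma\le\frac{4Ad}\kappa+\frac{(1-\gamma)\gamma^H}{1-\gamma^H}\le\frac{4Ad}{\kappa}+\frac1H.$$

For $\gamma=1$, every policy pays at least $\min V_H\ge\max V_H-n$ in expectation in each window. This gives the same bound.

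**Step 3: the lower bound.** Split a path into segments of $2\kappa+3$ agents. Each edge inside a segment costs $\frac12|a_i-a_{i+1}|$. The two ends of a segment receive fresh uniform bits as states, and pay $\frac12|a_i-s_i|$. All other states are constant, and the initial end bits are uniform.

A centralized controller pays $\frac12$ when the end bits differ and nothing otherwise, so its mean cost is $\frac14$ per segment and step. Under a $\kappa$-hop policy, the action $a$ of the middle agent is independent of the current end bits $s',s''$. The segment then costs at least $\frac12(|a-s'|+|a-s''|)$, which has mean $\frac12$. Dividing the difference by $2\kappa+3$ completes the proof. ∎

### 4.2 Analysis of the Algorithms: Proof of Theorem 5

The choice of $H$ gives $\beta^HT\le\varepsilon$, and hence

$$Q_H\le Q\le Q_H+\varepsilon n,\qquad V_H\le V.\tag{7}$$

Also, $\gamma-\beta\le\varepsilon$.

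**Proof of (a).** Let

$$\xi_k=\max_a\big|\mathbb E_\rho V_k(g(a,w))-\mathbb E_\nu V_k(g(a,w))\big|.$$

For fixed $a$, the empirical mean is a function of $nB$ independent variables. By (3), its bounded differences are $1/B$. Maximizing over $A^n$ actions and two signs gives

$$\mathbb E\xi_k\le n\sqrt{\log(2A)/(2B)}\le\varepsilon n/T.$$

The Bellman recursions give $\|Q^\rho_{k+1}-Q_{k+1}\|_\infty\le\beta\|Q^\rho_k-Q_k\|_\infty+\beta\xi_k$. Thus $Z=\frac1n\|Q_H^\rho-Q_H\|_\infty$ satisfies $\mathbb EZ\le\varepsilon$.

By Lemma 3(a) and the choice of $K$, the root action satisfies $\mathbb E_UQ_H^\rho(s,a)\le V_H^\rho(s)+\varepsilon n$. With (7), this gives, simultaneously for all $s$,

$$\mathbb E_UQ(s,a)\le V(s)+(2\varepsilon+2Z)n.\tag{8}$$

Lemma 1 yields $\mathbb E\operatorname{gap}_\gamma\le5\varepsilon$, and Lemma 3(b) gives the radius.

**Proof of (b).** Define

$$\varepsilon_k=\frac1n\sup_z\mathbb E\max_s\big[\hat V_k(z)+\langle u,s-z\rangle-V_k(s)\big],\qquad u=\mathrm{Support}(k,z).$$

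Then $\varepsilon_0=0$. The maximum is always nonnegative, because the bracket has mean zero at $s=[z]_U$.

Fix $k\ge1$ and $z$. Let $F(a)$ be the expectation of $V_{k-1}$ at the next state under action $a$, so that $Q_k=c+\beta F$. An overline denotes an average over $m=1,\dots,M$.

*Step 1: triggers give a lower bound that is tight at the iterate.* Condition on everything before iteration $m$. For each $U$, the set $\{j\in N_i:x^m_j\ge U\}$ is a prefix of agent $i$'s list. Hence $y_i^m\ge U$ exactly when $p_i([x^m]_U)$ reaches $i$'s threshold. It follows that

$$\mathbb E\,\hat V_{k-1}(y^m)=\hat F(x^m).\tag{9}$$

For $b\in\{0,1\}^n$, put $s^{b,m}_i=b_{I_i}$. These bits are independent. The probability that $s_i^{b,m}=1$ is $p_i(0)$ plus the increments of $p_i$ along the list at those $j$ with $b_j=1$. By submodularity, this is at most $p_i(b)$. The function $V_{k-1}$ is nondecreasing because $c$ is nondecreasing in $s$. Therefore

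$$\mathbb E\,V_{k-1}(s^{b,m})\le F(b).$$

By (3), the conditionally centered variables $V_{k-1}(s^{b,m})$ are subgaussian with proxy $n/4$. Averaging these martingale differences and maximizing over the $2^n$ choices of $b$ gives a random variable $Z'$ such that

$$\overline{V_{k-1}(s^{b,m})}\le F(b)+Z'\quad\text{for all }b,\qquad\mathbb EZ'\le n/\sqrt M.\tag{10}$$

The definition of $v^m$ gives $\langle v^m,b-x^m\rangle=\langle u^m,s^{b,m}-y^m\rangle$. By the definition of $\varepsilon_{k-1}$, there are variables $r^m$ with $\mathbb Er^m\le\varepsilon_{k-1}n$ such that, for all $b$,

$$\langle v^m,b-x^m\rangle\le V_{k-1}(s^{b,m})-\hat V_{k-1}(y^m)+r^m.\tag{11}$$

*Step 2: local regret.* The losses in step 4 of the algorithm are convex and $(\Delta+2)$-Lipschitz on $[0,1]$. Online gradient descent therefore has average regret at most $(\Delta+2)/\sqrt M$ against every fixed point (Zinkevich, 2003).

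Since $c_j$ is submodular, the minimizers defining $\varphi_j$ can be chosen with $b_j(0)\le b_j(1)$. The point $x_j=(1-z_j)b_j(0)+z_jb_j(1)$ then satisfies $[x_j]_U=b_j([z_j]_U)$. Use these points as comparators, and let $\varphi$ be the affine extension of $\sum_j\varphi_j$. We obtain

$$\overline{\hat c(z,x^m)+\beta\langle v^m,x^m\rangle}\le\varphi(z)+(\Delta+2)n/\sqrt M.\tag{12}$$

*Step 3: the recursion.* Fix $s$, and let $b$ minimize $Q_k(s,\cdot)$. Then

$$\varphi(z)+\langle u,s-z\rangle=\varphi(s)\le c(s,b)+\beta\langle\bar v,b\rangle.$$

Combining this with (12), (11) and (10) gives

$$\overline{\hat c(z,x^m)+\beta\hat V_{k-1}(y^m)}+\langle u,s-z\rangle-V_k(s)\le\beta\big(Z'+\overline{r^m}\big)+(\Delta+2)n/\sqrt M.$$

The right side does not depend on $s$. Maximize over $s$, take expectations, and use (9):

$$\mathbb E\Big[\overline{\hat Q_k(z,x^m)}-\hat V_k(z)\Big]+\mathbb E\max_s\big[\hat V_k(z)+\langle u,s-z\rangle-V_k(s)\big]\le\Big(\beta\varepsilon_{k-1}+\frac{\Delta+3}{\sqrt M}\Big)n.$$

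Both terms on the left are nonnegative. By induction, each is at most $T(\Delta+3)n/\sqrt M\le\varepsilon n$.

Taking $k=H$ and $z=s$ shows that the chosen action satisfies $\mathbb EQ_H(s,a)\le V_H(s)+\varepsilon n$. Now (7) and Lemma 1 give a gap of at most $3\varepsilon$. The radius $\kappa_k$ of the routine satisfies $\kappa_0=0$ and $\kappa_k\le M(\kappa_{k-1}+2)$, so $\kappa_H\le4M^H$.

**Proof of (c).** Agent $i$ has $m\le A^{\Delta+1}$ local action patterns. The number $n_a$ of visits to pattern $a$ is binomial with parameters $T_0$ and $1/m$, so $\mathbb E[1/(n_a+1)]\le m/T_0$. Given $n_a$, the squared TV error of the empirical distribution has mean at most $S/(n_a+1)$. This includes $n_a=0$, with an arbitrary estimate.

Summing over patterns shows that the largest error has mean at most $m\sqrt{S/T_0}\le\varepsilon/2$. The true kernel is admissible, so fitting at most doubles this error. Hence $\mathbb Ee\le\varepsilon$ in Lemma 1. Apply the arguments for (a) or (b) in the fitted model, and then apply Lemma 1 with this $e$.

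**Complexity.** Algorithm 1 makes $K$ passes over at most $HB^H$ nodes. For bounded $A$ and $\Delta$, each projection is a quadratic program of constant size. Algorithm 2 makes $O(M^H)$ local updates. Since $T\le1/\varepsilon$, both counts are $\exp(O(T\log^2(1/\varepsilon)))$.

On a general graph, $M^H$ is polynomial in $n$ for fixed $\varepsilon$. In Algorithm 1, we may replace (5) by exact minimization of $\Phi_s$. This is submodular minimization over a product of chains, which takes time polynomial in $n$, $A$ and $B^H$ (Schrijver, 2000). ∎

### 4.3 Analysis of the Converse: Proof of Theorem 7

The first two statements are immediate. We prove the hardness claims.

**Step 1: a cycle that reverses a pair.** A *binary restriction* $\phi$ of a library function is obtained by fixing all but two arguments, taken in either order. A function on a product of chains is submodular exactly when all its binary restrictions are (Topkis, 1978).

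Say that $\phi$ *aligns* the ordered pairs $(a,b)$ and $(a',b')$ if

$$\phi(a,a')+\phi(b,b')<\phi(a,b')+\phi(b,a').$$

Being aligned by some restriction is a symmetric relation, and it is preserved when both pairs are reversed. We claim that a chain of alignments leads from some pair to its own reversal.

For $\mathcal P$, a nonsubmodular restriction aligns $(0,1)$ with $(1,0)$, which proves the claim.

For $\Gamma$, suppose no such chain exists. Then we can choose a set $\mathcal O$ of ordered pairs that is closed under alignment and contains exactly one orientation of each pair of distinct actions. For each restriction $\phi$ and each $(a',b')\in\mathcal O$, consider the function

$$h(x)=\phi(x,a')-\phi(x,b').$$

The inequality $h(a)<h(b)$ says that $\phi$ aligns $(a,b)$ with $(a',b')$, and so implies $(a,b)\in\mathcal O$. Consequently, every such $h$ satisfies $h(a)\le h(b)$ for every $(a,b)\in\mathcal O$.

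Order $\mathcal A$ by the sum of all these functions, breaking ties arbitrarily. Any pair in $\mathcal O$ that takes part in an alignment is then increasing. So aligned pairs are both increasing or both decreasing. A failure of submodularity would align an increasing pair with a decreasing one. Thus this order makes all of $\Gamma$ submodular, a contradiction.

**Step 2: parity gadgets.** Call a function *realizable* if it is a minimum, over auxiliary variables, of a nonnegative combination of library functions plus single-variable functions. For now, each variable may be confined to a nonempty allowed set. In particular, fixed arguments are variables with one allowed value.

Suppose $\phi$ aligns two pairs. Encode the first entry of each pair by spin $+1$ and the second by $-1$. On these pairs, $\phi$ equals $-\alpha\sigma\sigma'$ plus single-variable functions, with $\alpha>0$. Hence $\mathbf 1\{\sigma\ne\sigma'\}$ is realizable.

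Join these gadgets along the chain from Step 1, and rename the reversed pair $\{0,1\}$. This realizes $\mathbf 1\{a=a'\}$ on $\{0,1\}^2$. Two copies in series realize $\mathbf 1\{a\ne a'\}$. Therefore every quadratic function of Boolean variables is realizable.

Let $G_0$ be a cubic graph on $n_0$ vertices, with a label $\sigma_e\in\{0,1\}$ on each edge. For $e=uv$, realize

$$(a_u+a_v+a_e-2a'_e)^2+\mathbf 1\{a_e\ne\sigma_e\},$$

using separate auxiliary variables for each edge. Its minimum over $a_e,a'_e$ is $\mathbf 1\{a_u\oplus a_v\ne\sigma_e\}$. Call $a_e$ the *selector*, and call $e$ *violated* if this indicator is $1$.

Enforce each allowed set by a single-variable penalty larger than the total oscillation of the other terms containing that variable. Degrees are bounded, so a constant penalty suffices. Replacing a forbidden value by a fixed allowed value then never increases the total.

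Write $\Psi_\sigma$ for the resulting sum. Its minimum is the least possible number of violated edges. At any assignment, it is at least the number of edges violated by the vertex values after this replacement.

**Step 3: the dynamic model.** Create one agent for each variable. Create one more for each library term, adjacent to that term's variables. The state of a selector is its label $\sigma_e$, and its next state is always $1$.

- Over $\Gamma$, charge every term directly as a cost. All other states are constant.
- Over $\mathcal P$, realize a term $\alpha p$ by giving its agent the infection probability $p$ and the cost $(\alpha/\gamma)s_i$. Add $s_e$ to each selector's cost, which makes that cost nondecreasing in $s_e$ and keeps it submodular. All remaining agents have constant states.

Shift the costs and multiply them by a constant $\iota>0$ so that they lie in $[0,1]$. We have $n=\Theta(n_0)$ and bounded degree. Up to an explicit term that does not depend on the policy, the objective is the discounted or long-run average of

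$$\frac\iota n\,\mathbb E\,\Psi_{\sigma(t)}(a(t)),$$

where $\sigma(0)$ is given by the initial state and $\sigma(t)\equiv1$ for $t\ge1$.

**Step 4: computational hardness.** With $\sigma(0)\equiv1$, the optimal cost determines the maximum cut of $G_0$. Approximating that cut within a sufficiently small constant multiple of $n_0$ is NP-hard (Berman and Karpinski, 1999).

If $\gamma<1$, the first action of a policy with gap at most $\varepsilon_0$ gives a cut whose expected deficit is at most $\varepsilon_0n/(\iota(1-\gamma))$. For small $\varepsilon_0$, sampling this action solves the gap problem with one-sided error. This proves (a).

**Step 5: failure of locality.** Choose $G_0$ from a family of cubic expanders whose Laplacian spectral gap is at least $\lambda>0$ (Hoory et al., 2006). Draw independent uniform bits $\chi_v$, and set $\sigma_{uv}(0)=\chi_u\oplus\chi_v$. A centralized controller can satisfy every edge.

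Fix the seed of a $\kappa$-hop policy. Let $b_v\in\{0,1\}$ be its first action at vertex $v$, after replacing forbidden values, and put $\xi_v=(-1)^{b_v+\chi_v}$. This variable depends only on the bits within distance $\kappa$ of $v$ in $G_0$. Flipping all bits preserves the labels and negates $\xi_v$, so $\mathbb E\xi_v=0$.

Variables at distance greater than $2\kappa$ are independent. Their average $\bar\xi$ therefore satisfies

$$\mathbb E\bar\xi^2\le3\cdot4^\kappa/n_0\le\tfrac12$$

when $\kappa\le\frac15\log_2n$ and $n$ is large. An edge $uv$ is violated exactly when $\xi_u\ne\xi_v$. The expected number of violated edges is thus

$$\frac14\,\mathbb E\sum_{uv}(\xi_u-\xi_v)^2\ge\frac{\lambda n_0}{4}\big(1-\mathbb E\bar\xi^2\big)\ge\frac{\lambda n_0}8.$$

Later steps cannot compensate, since an optimal policy minimizes $\Psi_{\sigma(t)}$ at every step. The gap is therefore at least $(1-\gamma)\iota\lambda n_0/(8n)$, which is bounded below by a positive constant. ∎

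## 5 Concluding Remarks and Extensions

For the two families of libraries considered here, submodularity decides whether globally optimal learning is scalable on all networks. When it holds, strong interactions, expansion and long horizons are not obstacles.

**Time-varying dependence structure.** Suppose the graph, costs and disturbance laws follow an arbitrary fixed sequence, with Assumption 1 holding at each time. Suppose also that agents know their local data $\kappa$ steps ahead. Section 4.1 compares costs one window at a time, so the upper bound of Theorem 4 holds unchanged. Here $d$ bounds the average neighborhood size at each time, and distance is measured in the union of the graphs of a window.

**Other future directions.** Our running time is not polynomial in $1/\varepsilon$, and we do not know whether it can be. For average cost, Theorem 5(a) gives stationary policies with loss $O(\kappa^{-1/2})$, while memory achieves the optimal $O(\kappa^{-1})$. The radius in Theorem 5(b) may be far from optimal. We have proved Theorem 7(b) only for discounted cost. Finally, the dichotomy is a statement about all graphs, so a hard library may still be tractable on particular networks.

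## Appendix A: Proof of Lemma 1

Put $W=V-\min V$ and $\theta=(1-\beta)\min V$. By (3), $0\le W\le n$. The Bellman equation gives

$$Q(s,a)-V(s)=c(s,a)+\beta\tilde PW(a)-W(s)-\theta.$$

Coupling the agents independently and using (3) gives $|PW(a)-\tilde PW(a)|\le en$. Hence the residual $\Xi(s,a)=c(s,a)+\gamma PW(a)-W(s)-\theta$ satisfies

$$Q(s,a)-V(s)-en\le\Xi(s,a)\le Q(s,a)-V(s)+(e+\gamma-\beta)n.$$

For $\gamma<1$ and any policy, telescoping gives

$$nJ_\gamma=(1-\gamma)W(s(0))+\theta+(1-\gamma)\sum_t\gamma^t\,\mathbb E\,\Xi(s(t),a(t)).$$

For $\gamma=1$, $nJ_1$ equals $\theta$ plus the upper limit of the time averages of $\mathbb E\,\Xi$. Every policy has $\Xi\ge-en$, while $\zeta$ has $\mathbb E\,\Xi\le(\eta+e+\gamma-\beta)n$. The lemma follows. ∎

## Appendix B: Proof of Lemma 3

We use Theorem 4.4 of Beck and Teboulle (2009). For a convex function with $L$-Lipschitz gradient, minimized over a closed convex set, $K$ accelerated projected gradient steps of size $1/L$ give error at most $2L\|x^0-x^*\|^2/(K+1)^2$.

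Let $m_\tau$ be the number of variables in term $\tau$, and put

$$R=(A-1)\sum_\tau\pi_\tau m_\tau=(A-1)\sum_vD_v\le2Adn\sum_{t<H}\beta^t.$$

Replace each extension (4) by

$$f^\mu_\tau(x)=f_\tau(0)+\max_{y\in Y_\tau}\big[\langle y,x\rangle-\tfrac\mu2\|y\|^2\big].$$

This function is convex on the whole space. Its gradient is $\operatorname{Proj}_{Y_\tau}(x/\mu)$, which is $1/\mu$-Lipschitz. Since $\|y\|^2\le(A-1)m_\tau$ on $Y_\tau$, the sum $\Phi^\mu=\sum_\tau\pi_\tau f_\tau^\mu$ satisfies

$$\hat\Phi_s-\mu R/2\le\Phi^\mu\le\hat\Phi_s$$

on fractional plans.

Moreover, $\Phi^\mu$ is $1/\mu$-smooth in the norm given by $\|x\|_D^2=\sum_vD_v\|x_v\|^2$. Iteration (5) is the accelerated method in this norm, and $\|x^0-x^*\|_D^2\le R/4$. Fractional plans include integral ones, so

$$\mathbb E_U\Phi_s([x^K]_U)=\hat\Phi_s(x^K)\le\min\Phi_s+\frac{\mu R}2+\frac{R}{2\mu(K+1)^2}=V_H^\rho(s)+\frac R{K+1}.$$

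This proves (a).

For (b), note that $D_{(j,\omega)}=|N_j|\pi_\omega(1+\beta)$ at an internal node, and $D_{(j,\omega)}=|N_j|\pi_\omega$ at a leaf. The weight $\pi_\omega$ therefore cancels from (5). What remains is a sum over $i\in N_j$ of the gradient of term $(i,\omega)$ and $\beta$ times the $\rho$-average of the gradients of the terms $(i,(\omega,w))$. At a leaf, the latter part is absent.

These expressions use $s$ and $\omega$ directly only at coordinates in $N_j$. They also use the previous iterates of agents in $N_j^2$, at $\omega$, its parent and its children. The averaging law $\rho$ does not depend on $\omega$, and the initial iterate is constant. Induction gives radius $2k-1$ after $k$ iterations. ∎

## Appendix C: Proof of Corollary 6

Let $Q,V$ be the optimal unnormalized functions of the given model. For an integer $H_0$, put

$$\Lambda=\sum_{t<H_0}(\Delta+1)^{t+1},\qquad\eta=\frac{\gamma^{H_0}}{1-\gamma}.$$

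We first show that

$$Q(s,a)\le Q(\tilde s,a)+\Lambda\sum_i(s_i-\tilde s_i)^++\eta n.\tag{13}$$

Run an optimal policy from $(\tilde s,a)$, and apply the same actions and disturbances from $s$. This is a valid comparison, because observing past disturbances does not change the optimal value. By monotonicity, the agents with $s_i(t)>\tilde s_i(t)$ lie within distance $t$ of $E=\{i:s_i>\tilde s_i\}$. The extra cost at time $t$ is at most $\min(n,|E|(\Delta+1)^{t+1})$. Summing proves (13).

Now form an auxiliary model. Agent $i$ chooses a pair $(\tilde s_i,a_i)$, pays

$$C_i(\tilde s_{N_i},a_{N_i})+\Lambda(s_i-\tilde s_i)^+,$$

and moves according to $G_i(\tilde s_{N_i},a_{N_i},w_i)$. Split each agent into two, one for each decision, and divide the costs by $1+\Lambda A$. The result has the form (1) and bounded degree, and it satisfies Assumption 1 by (2).

Let $Q',V'$ be its optimal functions before rescaling. Choosing $\tilde s=s$ shows that $V'\le V$. With $e'=\max(V-V')$, inequality (13) gives

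$$Q'(s;\tilde s,a)\ge Q(s,a)-\eta n-\gamma e'.$$

Minimizing over the decisions shows that $e'\le\eta n/(1-\gamma)$. Therefore

$$Q(s,a)-V(s)\le Q'(s;\tilde s,a)-V'(s)+\frac{\eta n}{1-\gamma}.$$

Choose $H_0=O(\log(1/\varepsilon))$ so that $\eta/(1-\gamma)\le\varepsilon/2$. Then $\Lambda=\mathrm{poly}(1/\varepsilon)$. Run Algorithm 1 on the auxiliary model with accuracy

$$\min\Big(1-\gamma,\ \frac{\varepsilon}{16(1+\Lambda A)}\Big),$$

so that $\beta=\gamma$, and play only the component $a$.

By (8), $\max_s\mathbb E_U[Q(s,a)-V(s)]$ has expectation at most $\varepsilon n$ over the samples. The normalized gap is the discounted average of $(Q-V)/n$ along the trajectory, so its expectation is at most $\varepsilon$. The bounds on samples, radius and work follow from the parameters in Section 3.2. ∎
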